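\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\en}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Wh}{\widehat W}
\newcommand{\one}{\mathbf 1}
\newcommand{\NX}{\mathcal N_X}
\newcommand{\Pdl}{P_{\mathrm{dl}}}

\title{Optimal BDDC preconditioners for composite DG discretizations of the cardiac cell-by-cell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Balancing Domain Decomposition by Constraints (BDDC) preconditioner with uniformly bounded condition number is obtained for the composite Discontinuous Galerkin form of the cardiac cell-by-cell model, in two and three dimensions. The bound contains no logarithmic factor. It is independent of the mesh size $h$, the cell size $H$, the number of cells, the time step $\tau$, the membrane capacitance $C_m$ and the conductivities, and it requires only a bounded number of primal constraints per face. In two dimensions the meshes may be nonmatching without any restriction on the parameters. In three dimensions we require $h^2\le H\ell$ on nonmatching faces, where $\ell=\tau\sigma/C_m$ and $\sigma$ is the smaller adjacent conductivity, and we show that some restriction is necessary there. We also prove that the two-dimensional BDDC method of Huynh, Chegini, Pavarino, Weiser and Scacchi has a condition number of exact order $\Lambda(\Lambda+\ell/h)$, where $\Lambda=1+\log(H/h)$. The dependence on $\tau/h$ in their estimate is therefore a property of the method.
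\end{abstract}

\section{Introduction}

This paper constructs a Balancing Domain Decomposition by Constraints (BDDC) preconditioner for the cardiac cell-by-cell model whose condition number is bounded independently of the discretization and material parameters. In this model, also called the EMI model \cite{tveito}, every myocyte and the extracellular space carry their own electric potential, and neighbors interact through the jump of the potential across the membrane. A composite Discontinuous Galerkin (DG) discretization uses conforming elements in each compartment. Each time step then involves a broken diffusion form with weight $\tau\sigma$ and an $L^2$ coupling of the traces with weight $C_m$. The two terms balance at the length
\[
\ell=\tau\sigma/C_m .
\]
On larger scales the potential is almost continuous, and on smaller scales the cells are almost decoupled. An interior penalty method corresponds to $\ell\sim h$, but here $\ell$ is unrelated to the mesh. For $\sigma=3$ mS/cm, $C_m=1$ $\mu$F/cm$^2$ and $\tau=0.01$ ms, it equals $300$ $\mu$m and exceeds the length of a cell.

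BDDC methods \cite{dohrmann} were adapted to this problem by Huynh, Chegini, Pavarino, Weiser and Scacchi \cite{huynh}, using the extended subdomain spaces of Dryja, Galvis and Sarkis \cite{dgs13,dgs15}. In two dimensions, with vertex constraints and $\rho$-scaling, their main estimate for the projection operator is
\begin{equation}\label{eq:old}
|P_Du|_S^2\le C\Big(1+\frac{2\sigma_M\tau}{C_mh}\Big)\Lambda^2\,|u|_S^2,
\qquad \Lambda:=1+\log\frac Hh ,
\end{equation}
where $\sigma_M$ is the largest conductivity. They couple $h$ to $\tau$ in order to control the first factor, and they suggest, on the basis of experiments, that this factor is a limitation of the theory only. G\"obel et al.\ \cite{goebel} extended the analysis of $\rho$-scaling to three dimensions, for geometries in which at most three subdomains meet at a point. The bound for the overlapping GDSW method in \cite{gdsw} grows with $H/h$ and $1/\tau$. For a different, mixed discretization, Chu, Kuchta, Pavarino and Zampini \cite{chu} recently obtained a BDDC bound $C\Lambda^2$ that is independent of $\tau$ and of the conductivity jumps. To our knowledge this is the strongest substructuring estimate available for the model. Outside substructuring, a two-level algebraic multigrid method that is uniform in the coupling strength is analyzed in \cite{budisa}.

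We keep the discretization and the local matrices of \cite{huynh} and prove three results on the condition number $\kappa$.
\begin{enumerate}
\item The method of \cite{huynh} satisfies $\kappa\le C\Lambda(\Lambda+\ell/h)$, and this order is attained (Theorems \ref{thm:rho} and \ref{thm:lower}). Hence the factor $\tau/h$ cannot be removed from \eqref{eq:old}. Neither deluxe scaling alone nor a bounded number of additional constraints alone repairs the method.
\item Deluxe scaling combined with average constraints gives
$\kappa\le C\big(1+\log(1+H/\max\{h,\ell\})\big)^2$ (Theorem \ref{thm:deluxe}). This is at most $C\Lambda^2$ for every $\tau$, and it stays bounded as $h\to0$. In two dimensions, no scaling that acts edge by edge does better with a bounded number of constraints per edge (Theorem \ref{thm:lower}).
\item A new scaling, which couples the faces around each vertex through a small dense system, gives $\kappa\le C$ with a bounded number of constraints per face (Theorem \ref{thm:main}). This is our main result. It holds in two and three dimensions, for arbitrary conductivity jumps and for an extracellular subdomain of any size. The only restriction on the parameters concerns nonmatching meshes in three dimensions, and it cannot simply be dropped (Proposition \ref{prop:3d}).
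\end{enumerate}

Several ingredients have precedents. Deluxe scaling and its localized form are taken from \cite{dw}; see \cite{dgs15} for composite DG methods. Averages over parts of faces are used in \cite{badia}. There, as in adaptive methods such as \cite{kim}, a bounded condition number is reached by enlarging the coarse space. Removing logarithms by local problems around vertices goes back to Smith \cite{smith}, and partitions of unity with a few coarse functions per patch are familiar from high-contrast Schwarz methods \cite{ge}. Our weighted constraints are generated from piecewise constant functions, in the spirit of balancing \cite{mandel} and of the frugal coarse space of \cite{frugal}. A squared-logarithmic lower bound for conforming BDDC is given in \cite{bs}. Two points are specific to our construction. Graded face averages, stopped at the scale $\max\{h,\ell\}$, enter only the scaling and not the global coarse problem. Moreover, in two dimensions we use a partition of unity that preserves all piecewise linear trace spaces at once.

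Section \ref{sec:model} states the discrete problem. Section \ref{sec:bddc} defines the spaces and the scalings and collects the technical tools. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:concl} contains concluding remarks.

\section{The cell-by-cell model}\label{sec:model}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be divided into the extracellular space $\Omega_0$ and the cells $\Omega_1,\dots,\Omega_N$, with constant conductivities $\sigma_i>0$. The potentials satisfy
\[
\begin{cases}
-\dive(\sigma_i\nabla u_i)=0&\text{in }\Omega_i,\\
-\sigma_i\nabla u_i\cdot n_i=C_m\,\partial_t(u_i-u_j)+I_{ij}&\text{on }\partial\Omega_i\cap\partial\Omega_j,\\
\sigma_i\nabla u_i\cdot n_i=0&\text{on }\partial\Omega_i\cap\partial\Omega,
\end{cases}
\]
where $I_{ij}$ is an ionic or gap junction current.

\subsection{Geometry}

We assume that $\Omega$ and the $\Omega_i$ are connected Lipschitz polytopes. Each $\Omega_i$ is a union of simplices of one conforming, shape-regular, quasi-uniform coarse triangulation of $\Omega$ of size $H$. The number of simplices in a subdomain is not restricted, so $\Omega_0$ may surround any number of cells. By the Lipschitz property, the simplices of $\Omega_i$ that contain a given point are connected through facets, and the same holds for $\Omega$.

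A \emph{face} is a closed coarse facet $F$ that separates two different subdomains. For $d=2$ we also call it an \emph{edge}. If two subdomains share several facets, each counts as a face. When a face $F$ is under discussion, $\Omega_i$ and $\Omega_j$ are its two subdomains and $K_i$, $K_j$ its two coarse simplices. The interface $\Gamma$ is the union of the faces, and $\Gamma_i$ is the union of the faces of $\Omega_i$. A \emph{vertex} is a coarse vertex $X\in\Gamma$. We set $\NX=\{k:X\in\overline\Omega_k\}$ and write $\theta_X$ for the coarse hat function of $X$.

\subsection{Time and space discretization}

Each $\Omega_i$ has its own conforming, shape-regular, quasi-uniform simplicial mesh that resolves its faces. All elements have diameter at most $h\le H$ and comparable to $h$. The meshes need not match across faces. Let $V_i$ be the space of continuous piecewise linear functions on $\Omega_i$, let $V_i(F)$ be its trace space on $F$, and let $I_i^h$ be the nodal interpolant.

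The currents $I_{ij}$ are treated explicitly and the remaining terms implicitly, as in \cite{huynh}. Each step of length $\tau$ then requires solving a linear system on $V=\prod_iV_i$ with the quadratic form
\begin{equation}\label{eq:dh}
d_h(u,u)=\sum_{i=0}^N\rho_i|u_i|^2_{H^1(\Omega_i)}+\sum_FC_m\|u_i-u_j\|_F^2,
\qquad\rho_i:=\tau\sigma_i .
\end{equation}
Here $\|\cdot\|_F$ is the norm of $L^2(F)$. The kernel of $d_h$ consists of the global constants. We set
\[
\rho_F=\min\{\rho_i,\rho_j\},\qquad \ell_F=\frac{\rho_F}{C_m},\qquad \eta_F=\max\{h,\ell_F\},\qquad L(\eta)=1+\log\Big(1+\frac H\eta\Big).
\]

For $k\in\NX$, fix a facet-connected union $\omega_{X,k}$ of a uniformly bounded number of coarse simplices of $\Omega_k$. We require it to contain the simplices of $\Omega_k$ with vertex $X$, together with two layers of fine elements around them. One may take all the coarse simplices of $\Omega_k$ that meet this set, or all of $\Omega_k$ if its diameter is $O(H)$. By the usual chain argument, the Poincar\'e inequality holds on $\omega_{X,k}$ with constant $O(H)$.

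\begin{remark}
The notation $A\lesssim B$ stands for $A\le CB$, where $C$ depends only on the shape regularity and quasi-uniformity of the meshes and on the number of simplices allowed in $\omega_{X,k}$. We write $A\sim B$ if also $B\lesssim A$.
\end{remark}

\section{BDDC spaces and scalings}\label{sec:bddc}

\subsection{Dual-primal spaces}

Following \cite{dgs13,huynh}, the subdomain $\Omega_i$ holds its \emph{potential} $u_i\in V_i$ and, on each of its faces, a \emph{copy} $u_{i,F}\in V_j(F)$ of the neighbor's trace. These form the space $W_i$, and $W=\prod_iW_i$. On a face $F$ we define the \emph{local jumps} $g_i,g_j$ and the \emph{mismatches} $m_i,m_j$ by
\[
g_i=u_i-u_{i,F},\qquad g_j=u_j-u_{j,F},\qquad m_i=u_i-u_{j,F}\in V_i(F),\qquad m_j=u_j-u_{i,F}\in V_j(F).
\]
With $J=u_i-u_j$ they satisfy
\begin{equation}\label{eq:ident}
m_i=J+g_j,\qquad m_i+m_j=g_i+g_j .
\end{equation}
We write $m_F$ for the mismatch of the side with the smaller conductivity, breaking ties arbitrarily.

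The space $W$ carries the symmetric bilinear form $d(\cdot,\cdot)$ given by
\[
\en u^2=d(u,u)=\sum_{i=0}^N\Big(\rho_i|u_i|^2_{H^1(\Omega_i)}+\frac{C_m}2\sum_{F\subset\Gamma_i}\|g_i\|_F^2\Big),
\]
which is block diagonal with respect to the $W_i$. The subspace $\Wh$ on which all mismatches vanish is identified with $V$, and $d=d_h$ on it. Let $\one_k\in W$ have the potential and the copies held by $\Omega_k$ equal to $1$, and all other components zero. The functions of zero energy are the combinations of the $\one_k$.

We will use the local energies
\begin{align*}
e_F(u)&=\rho_i|u_i|^2_{H^1(K_i)}+\rho_j|u_j|^2_{H^1(K_j)}+C_m\big(\|g_i\|_F^2+\|g_j\|_F^2\big),\\
e_X(u)&=\sum_{k\in\NX}\rho_k|u_k|^2_{H^1(\omega_{X,k})}+C_m\sum_{F\ni X}\big(\|g_i\|_F^2+\|g_j\|_F^2\big).
\end{align*}
Let $\alpha$ run over the faces or over the vertices, and let $w_\alpha\in W$ be supported within a distance $O(H)$ of $\alpha$. By finite overlap,
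\begin{equation}\label{eq:overlap}
\sum_\alpha e_\alpha(u)\lesssim\en u^2,\qquad \en{\textstyle\sum_\alpha w_\alpha}^2\lesssim\sum_\alpha\en{w_\alpha}^2 .
\end{equation}

A \emph{primal constraint} on $F$ is a homogeneous linear condition on the mismatches on $F$. A set of primal constraints defines a space $\Wh\subset\Wt\subset W$. Let $\mathcal G_F$ be the following graded partition of $F$. Start from $F$, and subdivide through edge midpoints every piece that touches $\partial F$ and has diameter larger than $\eta_F$, until no such piece is left. We define
\begin{align*}
\Wt_{\rm v}&=\{u\in W:\ m_i=m_j=0\text{ on }\partial F\text{ for all }F\}\qquad(d=2),\\
\Wt_0&=\{u\in W:\ \textstyle\int_Fm_F=0\text{ for all }F\},\\
\Wt_{\rm a}&=\{u\in\Wt_0:\ m_F=0\text{ on }\partial F\text{ whenever }\ell_F<h\},\\
\Wt_{\rm g}&=\{u\in\Wt_{\rm a}:\ \textstyle\int_Gm_F=0\text{ for all }F\text{ and all }G\in\mathcal G_F\}.
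\end{align*}
The vertex space $\Wt_{\rm v}$ is the one used in \cite{huynh}. The graded space $\Wt_{\rm g}$ has only an auxiliary role. The function $\sum_kc_k\one_k$ has mismatches $m_i=c_i-c_j$, so in each of these spaces only the global constants have zero energy.

\subsection{BDDC preconditioner}

\begin{definition}
A \emph{projection operator} on $\Wt$ is a linear map $P$ that vanishes on $\Wh$ and for which $Pu$ has the same mismatches as $u$. The associated \emph{averaging operator} is $E=I-P:\Wt\to\Wh$.
\end{definition}

Let $|u|_S$ be the minimum of $\en v$ over all $v\in W$ with the same potentials and copies as $u$ on $\Gamma$. This is the Schur complement seminorm, and the minimizer is the discrete harmonic extension. The global constants and the functions that vanish on $\Gamma$ belong to $\Wh$. After factoring them out, $|\cdot|_S$ is a Hilbert norm on $\Wt$ and $\Wh$, with operators $\widetilde S$ and $\widehat S$. The BDDC preconditioner for $\widehat S$ is
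\[
M^{-1}=E\,\widetilde S^{-1}E^T,
\]
and $\kappa$ denotes the condition number of $M^{-1}\widehat S$. Applying $\widetilde S^{-1}$ requires independent subdomain solves and a coarse solve with one unknown per primal constraint. The next result is standard \cite{ms}.

\begin{lemma}\label{lem:bddc}
The extreme eigenvalues of $M^{-1}\widehat S$ satisfy $\lambda_{\min}\ge1$ and $\lambda_{\max}=\|E\|_S^2$. If $\en{Pu}^2\le\gamma\en u^2$ on $\Wt$, then $|Pu|_S^2\le\gamma|u|_S^2$ and $\kappa\le2+2\gamma$.
\end{lemma}

\begin{proof}
We have $M^{-1}\widehat S=EE^*$, where $E^*$ is the $S$-adjoint. For $z\in\Wh$,
$|z|_S^2=(Ez,z)_S\le|z|_S|E^*z|_S$. This proves the first statement. For the second, apply the hypothesis to the discrete harmonic extension of $u$.
\end{proof}

\subsection{Scalings}\label{sec:scalings}

\paragraph{$\rho$-scaling.} Let $d=2$, $u\in\Wt_{\rm v}$ and $\delta_j^\dagger=\sigma_j/(\sigma_i+\sigma_j)$. The projection operator of \cite{huynh} is given on each side of each edge by
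\begin{equation}\label{eq:rho}
(P_\rho u)_i=\delta_j^\dagger m_i,\qquad (P_\rho u)_{i,F}=-\delta_j^\dagger m_j ,
\end{equation}
and is extended discrete harmonically.

\paragraph{Deluxe scaling.} Let $V_{i,F}$ consist of the functions in $V_i$ that vanish at all nodes of $\Gamma_i$ outside the relative interior of $F$ and are supported in $\omega_{X,i}$ for every vertex $X$ of $F$. Let $W_F\subset W$ consist of the functions with potentials in $V_{i,F}$ and $V_{j,F}$, arbitrary copies on $F$, and all other components zero. The energy is a norm on $W_F$. For $u\in W$, let $P_Fu$ be the element of $W_F$ of least energy that has the same mismatches on $F$ as $u$. Functions in $W_F$ have no mismatch on other faces, so
\[
\Pdl=\sum_FP_F
\]
is a projection operator on $W$. For $u\in\Wt_{\rm v}$ and $\omega_{X,k}=\Omega_k$, this is the usual deluxe scaling.

\paragraph{Vertex-patch scaling.} For a vertex $X$, a face $F$ and $a\in V_i(F)$, we define a cutoff $\vartheta_Xa\in V_i(F)$. If $d=3$, we set $\vartheta_Xa=I_i^h(\theta_Xa)$. If $d=2$, we use the arclength $s\in[0,|F|]$ and the mean $\bar a$ of $a$ over $F$, and set
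\begin{equation}\label{eq:cutoff}
\vartheta_Xa=\theta_Xa+b_X(a),\qquad b_X(a)(s)=-2\theta_X'\int_0^s(a-\bar a)\,dt .
\end{equation}
The tangential derivative $\theta_X'$ is constant on $F$. On every interval on which $a$ is affine,
\[
(\vartheta_Xa)''=2\theta_X'a'-2\theta_X'a'=0 .
\]
Thus the single operator \eqref{eq:cutoff} maps both $V_i(F)$ and $V_j(F)$ into themselves, whatever the two meshes are. In both dimensions, $\sum_X\vartheta_X=I$, $\vartheta_X=0$ on faces that do not contain $X$, and $\vartheta_Xa=\theta_Xa$ at the nodes of $\partial F$.

Let $W_X\subset W$ consist of the functions $w$ such that $w_k$ is supported in $\omega_{X,k}$ for $k\in\NX$, $w_k=0$ for $k\notin\NX$, and all potentials and copies vanish at the interface nodes where $\theta_X=0$. The energy is a norm on $W_X$. We call $w\in W_X$ a \emph{localization} of $u\in W$ at $X$ if, on every face, its potentials and copies are the images under $\vartheta_X$ of those of $u$. Localizations exist, because the values prescribed at the nodes of $\partial F$ agree from face to face.

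Take a localization $w$ of $u$ and set
\begin{equation}\label{eq:TX}
y_X=\operatorname*{argmin}\big\{\en y:\ y\in W_X,\ w-y\in\Wt_{\rm g}\big\},\qquad T_Xu=y_X+\Pdl(w-y_X).
\end{equation}
Both functions depend linearly on the mismatches of $w$ and on nothing else. These mismatches are $\vartheta_Xm_i$ and $\vartheta_Xm_j$. Hence $T_X$ is a well-defined linear operator that depends only on the mismatches of $u$ on the faces containing $X$. In particular it vanishes on $\Wh$. The function $T_Xu$ has the same mismatches as $w$ and is supported within a distance $O(H)$ of $X$. Since $\sum_X\vartheta_X=I$,
\[
P_\star=\sum_XT_X
\]
is a projection operator on $W$.

It remains to choose the primal constraints. For $k\in\NX$, the functional $u\mapsto d(T_Xu,T_X\one_k)$ depends only on the mismatches on the faces containing $X$. It can therefore be written as
\begin{equation}\label{eq:weights}
d(T_Xu,T_X\one_k)=\sum_{F\ni X}\Big(\int_F\lambda^{X,k}_{F,i}\,m_i+\int_F\lambda^{X,k}_{F,j}\,m_j\Big),
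\qquad\lambda^{X,k}_{F,i}\in V_i(F),\quad\lambda^{X,k}_{F,j}\in V_j(F).
\end{equation}

\begin{definition}
The space $\Wt_\star$ consists of all $u\in\Wt_0$ for which every integral in \eqref{eq:weights} vanishes, for all $X$ and all $k\in\NX$.
\end{definition}

Each constraint equates a weighted face average of a potential with the same average of its copy. There are at most $1+2d\max_X\#\NX$ constraints per face, a number bounded by shape regularity.

\begin{remark}\label{rem:cost}
By linearity, $P_\star u=y+\Pdl(u-y)$ with $y=\sum_Xy_X$, so the deluxe scaling is applied only once. Let $A_X$ be the matrix of $d$ on $W_X$, which is block diagonal over the subdomains. Let the rows of $B_X$ be the constraints of $\Wt_{\rm g}$ on the faces containing $X$. Then
\[
y_X=A_X^{-1}B_X^T(B_XA_X^{-1}B_X^T)^{+}B_Xw .
\]
After $n$ subdivisions of $F$, $O(2^{n(d-2)})$ pieces touch $\partial F$. With $\eta=\min_{F\ni X}\eta_F$, the dense matrix in parentheses therefore has order $O(L(\eta))$ if $d=2$ and $O(1+H/\eta)$ if $d=3$. It is assembled from single-subdomain solves, and no eigenvalue problem is needed to select the constraints.
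\end{remark}

\subsection{Technical results}

On a face $F$ we set $r(x)=\dist(x,\partial F)$ and
\[
|\psi|_{1/2}^2=\int_F\int_F\frac{|\psi(x)-\psi(y)|^2}{|x-y|^d}\,dx\,dy,\qquad
\|\psi\|_\eta^2=\int_F\frac{\psi^2}{r+\eta}\,dx .
\]
We use two classical facts in scale-invariant form \cite[Appendix A]{tw}. The first is the trace theorem: for $v\in H^1(K_i)$,
\begin{equation}\label{eq:trace}
|v|_{1/2}^2\lesssim|v|^2_{H^1(K_i)},\qquad \|v\|_F^2\lesssim H|v|^2_{H^1(K_i)}+H^{-1}\|v\|^2_{L^2(K_i)} .
\end{equation}
The second is that every $\psi\in H^{1/2}_{00}(F)$ has an extension $v\in H^1(K_i)$ that vanishes on the other facets of $K_i$ and satisfies
\begin{equation}\label{eq:ext}
|v|^2_{H^1(K_i)}\lesssim|\psi|_{1/2}^2+\int_F\frac{\psi^2}r\,dx .
\end{equation}
The next two lemmas are versions of standard substructuring estimates in which $h$ is replaced by a free length $\eta$.

\begin{lemma}\label{lem:hardy}
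Let $\psi\in H^{1/2}(F)$ have mean $\bar\psi$, and let $\eta>0$.
\begin{enumerate}
\item[(i)] $\|\psi-\bar\psi\|_\eta\lesssim L(\eta)\,|\psi|_{1/2}$.
\item[(ii)] If $Q_{\mathcal G}$ is the $L^2$ projection onto piecewise constants on $\mathcal G_F$, then $\|\psi-Q_{\mathcal G}\psi\|_{\eta_F}\lesssim|\psi|_{1/2}$.
\item[(iii)] If $d=2$ and $\psi\in V_i(F)$, then $\|\psi-\bar\psi\|^2_{L^\infty(F)}\lesssim\Lambda\,|\psi|^2_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A piece $G$ obtained by $k$ midpoint subdivisions is similar to $F$ and has diameter $H_k=2^{-k}\diam F$. If $\psi_G$ is the mean over $G$, then
\begin{equation}\label{eq:piece}
H_k^{-1}\|\psi-\psi_G\|^2_{L^2(G)}\lesssim H_k^{-d}\int_G\int_G|\psi(x)-\psi(y)|^2\le\int_G\int_G\frac{|\psi(x)-\psi(y)|^2}{|x-y|^d}.
\end{equation}
A piece of $\mathcal G_F$ either has $H_k\le\eta_F$ or does not touch $\partial F$. In the second case all barycentric coordinates of $F$ are at least $2^{-k}$ on it. In both cases $r+\eta_F\gtrsim H_k$ on the piece, and summing \eqref{eq:piece} over $\mathcal G_F$ gives (ii).

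Let $Q_k$ be the $L^2$ projection onto piecewise constants on the $k$-th uniform subdivision, and let $a_k^2=H_k^{-1}\|\psi-Q_k\psi\|_F^2$. Since $\sum_{k:H_k\ge t}H_k^{-d}\lesssim t^{-d}$, the first inequality in \eqref{eq:piece} gives
\[
\sum_{k\ge0}a_k^2\lesssim|\psi|_{1/2}^2 .
\]
Let $n\ge0$ be the least integer with $H_n\le\eta$, so that $n\lesssim L(\eta)$. Write
\[
\psi-\bar\psi=(\psi-Q_n\psi)+\sum_{k=1}^n\psi_k,\qquad\psi_k=(Q_k-Q_{k-1})\psi .
\]
Then $\|\psi-Q_n\psi\|_\eta\le a_n$ and $H_k^{-1}\|\psi_k\|_F^2\le2a_{k-1}^2$. The function $r$ is the minimum of the distances to the affine hulls of the $d$ sides of $F$. For a piece $G$ of level $k$ this gives
\[
\int_G\frac{dx}{r+\eta}\lesssim H_k^{d-2}\int_0^{H_k}\frac{dt}{t+\eta}\lesssim L(\eta)\frac{|G|}{H_k}.
\]
Hence $\|\psi_k\|_\eta\lesssim L(\eta)^{1/2}a_{k-1}$, and the Cauchy--Schwarz inequality yields (i).

For (iii) take $\eta=h$. We have $\|\psi_k\|_{L^\infty}\lesssim a_{k-1}$. A piece of level $n$ meets a bounded number of elements, and on each element the oscillation of $\psi$ equals its $H^{1/2}$ seminorm there. Thus $\|\psi-Q_n\psi\|_{L^\infty}\lesssim|\psi|_{1/2}$, and we conclude as before.
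\end{proof}

\begin{lemma}\label{lem:lift}
Let $\psi\in H^{1/2}(F)$.
\begin{enumerate}
\item[(i)] For every $\eta\ge h$ there is $\phi\in V_{i,F}$ such that
\[
|\phi|^2_{H^1(\Omega_i)}+\eta^{-1}\|\phi-\psi\|_F^2\lesssim|\psi|_{1/2}^2+\|\psi\|_\eta^2 .
\]
\item[(ii)] If $m\in V_i(F)$ vanishes on $\partial F$, there is $\phi\in V_{i,F}$ with $\phi=m$ on $F$ and
\[
|\phi|^2_{H^1(\Omega_i)}\lesssim|\psi|_{1/2}^2+\|\psi\|_h^2+h^{-1}\|m-\psi\|_F^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi=\min\{1,r/\eta\}$. Considering separately $r(x)\le2\eta$ and $r(x)>2\eta$, we find
\[
|\chi(x)-\chi(y)|\le\min\Big\{1,\frac{3|x-y|}{r(x)+\eta}\Big\},
\qquad\text{hence}\qquad
\int_F\frac{|\chi(x)-\chi(y)|^2}{|x-y|^d}\,dy\lesssim\frac1{r(x)+\eta}.
\]
Moreover, $\chi^2/r$ and $(1-\chi)^2/\eta$ are both at most $2/(r+\eta)$. Therefore
\[
|\chi\psi|_{1/2}^2+\int_F\frac{(\chi\psi)^2}r+\eta^{-1}\|\psi-\chi\psi\|_F^2\lesssim|\psi|_{1/2}^2+\|\psi\|_\eta^2 .
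\]
Let $v$ be the extension \eqref{eq:ext} of $\chi\psi$, continued by zero to $\Omega_i$, and let $\phi$ be its Scott--Zhang interpolant \cite{sz}. For nodes in the closure of $\partial\Omega_i\setminus F$ we choose averaging facets in that set, and for the other nodes of $F$ we choose them in $F$. Then $\phi$ vanishes on the closure of $\partial\Omega_i\setminus F$ and is supported within two element layers of $K_i$, so $\phi\in V_{i,F}$. The interpolant satisfies
\[
|\phi|_{H^1(\Omega_i)}+h^{-1}\|\phi-v\|_{L^2(\Omega_i)}\lesssim|v|_{H^1(\Omega_i)} .
\]
The elementwise trace inequality then gives $h^{-1}\|\phi-\chi\psi\|_F^2\lesssim|v|^2_{H^1(\Omega_i)}$. Since $h\le\eta$, (i) follows.

For (ii), take $\phi^0$ from (i) with $\eta=h$. Add to it the function in $V_{i,F}$ that equals $m-\phi^0$ on $F$ and vanishes at all other nodes. By an inverse inequality, the squared $H^1$ seminorm of this correction is $\lesssim h^{-1}\|m-\psi\|_F^2+h^{-1}\|\psi-\phi^0\|_F^2$.
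\end{proof}

\section{Bounds for the projection operator}\label{sec:upper}

\subsection{The uniform bound}

The second part of the main theorem involves a quasi-monotonicity constant $q\ge1$, which is the least number with the following property. For every vertex $X$ there is $k_X\in\NX$ such that each $\Omega_k$, $k\in\NX$, is joined to $\Omega_{k_X}$ by a chain of subdomains of conductivity at least $\sigma_k/q$, in which consecutive members share a face containing $X$. One always has $q\le\max_i\sigma_i/\min_i\sigma_i$. If any two subdomains at a vertex share a face there, as at triple junctions, then $q=1$ for all conductivities.

\begin{theorem}\label{thm:main}
Let $d=2$, or let $d=3$ and assume that
\begin{equation}\label{eq:hyp}
h^2\le H\ell_F\quad\text{on every face on which the two meshes do not match.}
\end{equation}
Then the following bounds hold with $C$ independent of $h$, $H$, $N$, $\tau$, $C_m$ and the $\sigma_i$.
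\begin{enumerate}
\item[(i)] $|P_\star u|_S^2\le C|u|_S^2$ for all $u\in\Wt_\star$. The BDDC method defined by $(\Wt_\star,P_\star)$ has $\kappa\le C$.
\item[(ii)] $|P_\star u|_S^2\le Cq\,|u|_S^2$ for all $u\in\Wt_0$. The BDDC method defined by $(\Wt_0,P_\star)$, which has one plain average constraint per face, has $\kappa\le Cq$.
\end{enumerate}
\end{theorem}

The proof rests on two lemmas. The first bounds the deluxe operator on one face and does not need \eqref{eq:hyp}.

\begin{lemma}\label{lem:face}
For every face $F$,
\[
\en{P_Fu}^2\lesssim L(\eta_F)^2\,e_F(u)\quad\text{if }u\in\Wt_{\rm a},\qquad\qquad
\en{P_Fu}^2\lesssim e_F(u)\quad\text{if }u\in\Wt_{\rm g}.
\]
\end{lemma}

\begin{proof}
Number the sides so that $m_F=m_i$ and $\rho_F=\rho_i$, and write $\eta=\eta_F$. From \eqref{eq:trace} and $\rho_F/\eta\le C_m$ we obtain
\begin{equation}\label{eq:basic}
\rho_F|J|_{1/2}^2+\rho_F\,\eta^{-1}\|g_j\|_F^2\lesssim e_F(u).
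\end{equation}
Given $\phi\in V_{i,F}$, define $w\in W_F$ by
\[
w_i=\phi,\qquad w_j=0,\qquad w_{i,F}=-m_j,\qquad w_{j,F}=\phi|_F-m_i .
\]
Its mismatches are $m_i$ and $m_j$. By \eqref{eq:ident}, its local jumps are $(\phi-m_i)+g_i+g_j$ and $m_i-\phi$. The minimality of $P_Fu$ gives
\begin{equation}\label{eq:comp}
\en{P_Fu}^2\lesssim\rho_F|\phi|^2_{H^1(\Omega_i)}+C_m\|\phi-m_i\|_F^2+e_F(u).
\end{equation}
We choose $\phi$ according to the size of $\ell_F$, recalling that $m_i-J=g_j$.

If $\ell_F\ge h$, then $C_m=\rho_F/\eta$, and we take $\phi$ from Lemma \ref{lem:lift}(i) with $\psi=J$.

If $\ell_F<h$, then $\eta=h$ and $m_i$ vanishes on $\partial F$. We take $\phi$ from Lemma \ref{lem:lift}(ii) with $m=m_i$ and $\psi=J$, so that the middle term of \eqref{eq:comp} is zero.

In both cases \eqref{eq:basic} leads to
\[
\en{P_Fu}^2\lesssim e_F(u)+\rho_F\|J\|_\eta^2 .
\]
Let $Q$ be the mean over $F$ when proving the first assertion, and $Q=Q_{\mathcal G}$ when proving the second. The constraints say that $Qm_i=0$, that is, $QJ=-Qg_j$. Hence
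\[
\|J\|_\eta\le\|J-QJ\|_\eta+\eta^{-1/2}\|g_j\|_F .
\]
Lemma \ref{lem:hardy}(i), respectively (ii), and \eqref{eq:basic} complete the proof.
\end{proof}

\begin{lemma}\label{lem:loc}
Under the hypotheses of Theorem \ref{thm:main}, for every $v\in W$ and every vertex $X$,
\begin{equation}\label{eq:loc}
\en{T_Xv}^2\lesssim e_X(v)+\sum_{k\in\NX}\rho_kH^{-2}\|v_k\|^2_{L^2(\omega_{X,k})} .
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be any localization of $v$ at $X$. The choice $y=w$ is admissible in \eqref{eq:TX}, so $\en{y_X}\le\en w$. Since $w-y_X\in\Wt_{\rm g}$, Lemma \ref{lem:face} and \eqref{eq:overlap} give $\en{\Pdl(w-y_X)}\lesssim\en{w-y_X}$. Thus
\[
\en{T_Xv}\lesssim\en w ,
\]
and it suffices to find one localization for which $\en w^2$ is bounded by the right-hand side of \eqref{eq:loc}.

Put $n_k^2=|v_k|^2_{H^1(\omega_{X,k})}+H^{-2}\|v_k\|^2_{L^2(\omega_{X,k})}$. On a fine element, $\theta_X$ differs from a constant in $[0,1]$ by $O(h/H)$. Norm equivalence on elements and an inverse inequality therefore give
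\begin{equation}\label{eq:mult}
|I_k^h(\theta_Xv_k)|_{H^1(\Omega_k)}\lesssim n_k,\qquad
\|I_k^h(\theta_Xa)-\theta_Xa\|_F\lesssim\frac hH\|a\|_F\quad\text{for }a\in V_k(F).
\end{equation}
Below, $g_i$ denotes the local jump of $v$ on either side of a face $F\ni X$.

\emph{The case $d=3$.} Take $w_k=I_k^h(\theta_Xv_k)$. The volume terms are bounded by \eqref{eq:mult}. If the meshes match on $F$, the local jump of $w$ is $I_i^h(\theta_Xg_i)$, whose norm is $\lesssim\|g_i\|_F$. Otherwise we use \eqref{eq:mult}, $v_{i,F}=v_i-g_i$ and \eqref{eq:trace} to obtain
\[
C_m\|I_i^h(\theta_Xv_i)-I_j^h(\theta_Xv_{i,F})\|_F^2
\lesssim C_m\|g_i\|_F^2+C_m\frac{h^2}{H^2}\|v_i\|_F^2
\lesssim C_m\|g_i\|_F^2+C_m\frac{h^2}H\,n_i^2 .
\]
By \eqref{eq:hyp}, $C_mh^2/H\le\rho_F\le\rho_i$, which gives the required bound.

\emph{The case $d=2$.} The same operator \eqref{eq:cutoff} acts on the potential and on the copy. The local jump of $w$ is therefore exactly $\vartheta_Xg_i$, and $\|\vartheta_Xg_i\|_F\le3\|g_i\|_F$ by the Cauchy--Schwarz inequality. For an edge $F\ni X$ of $\Omega_k$, let $\psi_F=I_k^hb_X(v_k|_F)$. This function vanishes on $\partial F$. Nodal interpolation in one dimension does not increase the $H^1$ seminorm, so
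\[
|\psi_F|_{1/2}^2+\|\psi_F\|_h^2\lesssim H\|\psi_F'\|_F^2\lesssim H^{-1}\|v_k-\bar v_k\|_F^2\lesssim n_k^2 ,
\]
where $\bar v_k$ is the mean over $F$. Lemma \ref{lem:lift}(ii), with $m=\psi=\psi_F$, provides an extension $\phi_F\in V_{k,F}$ with $|\phi_F|_{H^1(\Omega_k)}\lesssim n_k$. We take
\[
w_k=I_k^h(\theta_Xv_k)+\sum_{F\ni X,\ F\subset\Gamma_k}\phi_F .
\]
On each edge, $w_k=I_k^h\vartheta_Xv_k=\vartheta_Xv_k$, and $|w_k|_{H^1(\Omega_k)}\lesssim n_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:overlap} and Lemma \ref{lem:bddc}, it is enough to prove that $\en{T_Xu}^2\lesssim e_X(u)$ in case (i) and $\en{T_Xu}^2\lesssim q\,e_X(u)$ in case (ii). Let $\bar u_k$ be the mean of $u_k$ over $\omega_{X,k}$.

(i) Set $c=\sum_{k\in\NX}\bar u_k\one_k$. The definition of $\Wt_\star$ gives $d(T_Xu,T_Xc)=0$, and hence
\[
\en{T_Xu}^2\le\en{T_Xu}^2+\en{T_Xc}^2=\en{T_X(u-c)}^2 .
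\]
Subtracting $c$ changes neither the gradients nor the local jumps, so $e_X(u-c)=e_X(u)$. Lemma \ref{lem:loc} with $v=u-c$ and the Poincar\'e inequality give the claim.

(ii) For a face $F\ni X$, let $\gamma_F$ be the mean of $u_i-u_j$ over $F$. By \eqref{eq:ident} and the constraint $\int_Fm_F=0$, it is, up to sign, the mean of a local jump. Together with \eqref{eq:trace} and the Poincar\'e inequality, this gives
\begin{equation}\label{eq:gamma}
C_mH^{d-1}\gamma_F^2\lesssim e_X(u),\qquad
H^{d-2}|\gamma_F-(\bar u_i-\bar u_j)|^2\lesssim|u_i|^2_{H^1(\omega_{X,i})}+|u_j|^2_{H^1(\omega_{X,j})} .
\end{equation}
For $k\in\NX$, take a chain without repetitions from $\Omega_{k_X}$ to $\Omega_k$ as in the definition of $q$. Write $\bar u_k$ as $\bar u_{k_X}$ plus the telescoping sum of the differences $\bar u_i-\bar u_j$ along the chain. Define $c_k$ by replacing each difference by the corresponding $\gamma_F$. The chains have bounded length, and $\rho_k\le q\rho_i$ for every member $\Omega_i$ of the chain of $\Omega_k$. By \eqref{eq:gamma},
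\[
C_mH^{d-1}|c_k-c_{k'}|^2\lesssim e_X(u),\qquad \rho_kH^{d-2}|c_k-\bar u_k|^2\lesssim q\,e_X(u)\qquad(k,k'\in\NX).
\]
Let $z\in\Wh$ have the constant potentials $c_k$ for $k\in\NX$ and zero potentials elsewhere. Then $T_Xu=T_X(u-z)$. The first bound gives $e_X(u-z)\lesssim e_X(u)$. The second bound and the Poincar\'e inequality show that the last term of \eqref{eq:loc}, for $v=u-z$, is $\lesssim q\,e_X(u)$.
\end{proof}

\subsection{Deluxe scaling and $\rho$-scaling}

The next two results hold for nonmatching meshes without \eqref{eq:hyp}.

\begin{theorem}\label{thm:deluxe}
For $d\in\{2,3\}$, the BDDC method defined by $(\Wt_{\rm a},\Pdl)$ satisfies
\[
\kappa\lesssim\max_F\Big(1+\log\Big(1+\frac H{\max\{h,\ell_F\}}\Big)\Big)^2 .
\]
The bound remains valid if further primal constraints are added.
\end{theorem}

\begin{proof}
Combine the first estimate of Lemma \ref{lem:face} with \eqref{eq:overlap} and Lemma \ref{lem:bddc}.
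\end{proof}

For $d=2$ this method has at most three constraints per edge. For $d=3$ it has one constraint on each face with $h\le\ell_F$, but $O(H/h)$ constraints on the other faces.

\begin{theorem}\label{thm:rho}
Let $d=2$ and $\ell_{\max}=\max_F\ell_F$. For all $u\in\Wt_{\rm v}$,
\[
|P_\rho u|_S^2\lesssim\Lambda\Big(\Lambda+\frac{\ell_{\max}}h\Big)|u|_S^2 .
\]
Consequently the method of \cite{huynh} satisfies $\kappa\lesssim\Lambda(\Lambda+\ell_{\max}/h)$.
\end{theorem}

\begin{proof}
Let $F$ be an edge with endpoint $X$. Since $m_i(X)=0$, we have $J(X)=-g_j(X)$. The function $g_j$ is affine on an interval of length $\sim h$ ending at $X$, so $J(X)^2\lesssim h^{-1}\|g_j\|_F^2$. Applying Lemma \ref{lem:hardy}(iii) to $u_i$ and to $u_j$, we obtain
\[
\|J\|_h^2\lesssim\Lambda\|J\|^2_{L^\infty(F)}\lesssim\Lambda^2\big(|u_i|_{1/2}^2+|u_j|_{1/2}^2\big)+\Lambda h^{-1}\|g_j\|_F^2 .
\]
Lemma \ref{lem:lift}(ii) with $\psi=J$ now gives an extension $\phi_i\in V_{i,F}$ of $m_i$ such that
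\[
\rho_F|\phi_i|^2_{H^1(\Omega_i)}\lesssim\Lambda(\Lambda+\ell_F/h)\,e_F(u).
\]
Exchanging the sides gives an extension $\phi_j$ of $m_j$ with the same bound. Let $w_F\in W_F$ have the potentials $\delta_j^\dagger\phi_i$ and $\delta_i^\dagger\phi_j$ and the copies in \eqref{eq:rho}. By \eqref{eq:ident}, its local jumps are $\delta_j^\dagger(g_i+g_j)$ and $\delta_i^\dagger(g_i+g_j)$. Since $\rho_i(\delta_j^\dagger)^2\le\rho_F$ and $\rho_j(\delta_i^\dagger)^2\le\rho_F$, we get $\en{w_F}^2\lesssim\Lambda(\Lambda+\ell_F/h)e_F(u)$. Finally, $P_\rho u$ is the discrete harmonic extension of the interface values of $\sum_Fw_F$. We conclude by \eqref{eq:overlap} and Lemma \ref{lem:bddc}.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{thm:main}(i), \ref{thm:deluxe} and \ref{thm:rho} never compare the coupling coefficients of different faces. They remain valid if $C_m$ varies arbitrarily from face to face, as happens when linear gap junctions are treated implicitly.
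\end{remark}

\section{Lower bounds}\label{sec:lower}

\subsection{Edgewise scalings in two dimensions}

Let $d=2$ and $\Wt\subset\Wt_{\rm v}$. We call a projection operator \emph{edgewise} if the potentials and copies of $Pu$ vanish at all vertices and on every edge on which $u$ has no mismatch. Diagonal scalings, including $\rho$-scaling, and deluxe scaling are edgewise.

Assume that the meshes match and that $n\ge3$ subdomains meet at a vertex $X$ interior to $\Omega$. Relabel them cyclically as $\Omega_1,\dots,\Omega_n$, and let $F_k$ be the edge at $X$ between $\Omega_k$ and $\Omega_{k+1}$. Assume that $\Omega_1$ has a bounded number of edges and that $\sigma_1,\dots,\sigma_n$ are comparable to a number $\sigma$. In this subsection the constants may also depend on these two bounds. Let $r_0\sim H$ be the radius of a disc about $X$ contained in the support of $\theta_X$, and suppose $h\le r_0/4$. Set $\ell=\tau\sigma/C_m$ and $\eta=\max\{h,\ell\}$. Rectangular arrays of cells with sufficiently fine matching meshes satisfy these assumptions.

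\begin{theorem}\label{thm:lower}
Let $\Wt$ be defined by the vertex constraints and by at most $p$ further constraints per edge.
\begin{enumerate}
\item[(i)] Every edgewise scaling has $\kappa\gtrsim L(\eta)^2/(p+1)^2$.
\item[(ii)] If $p=0$, then $\rho$-scaling has $\kappa\gtrsim\Lambda(\Lambda+\ell/h)$.
\item[(iii)] If $p=0$, then every edgewise scaling has $\kappa\gtrsim h^{-1}\min\{\ell/\Lambda,H\}$.
\item[(iv)] If $p$ is less than half the number of interior nodes of $F_1$, then $\rho$-scaling has $\kappa\gtrsim\ell/h$.
\end{enumerate}
\end{theorem}

Thus, when all conductivities are comparable, the method of \cite{huynh} has $\kappa\sim\Lambda(\Lambda+\ell/h)$, while deluxe scaling with vertex and average constraints has $\kappa\sim L(\eta)^2$.

\begin{proof}
We first show that $\lambda_{\min}=1$. Let $n_\Delta$ and $n_\Pi$ be the numbers of nodal values of the potentials inside the edges and at the vertices. Each of the former has exactly one copy. In the quotient spaces, $\dim\ker E\le n_\Delta$ and $\dim\Wh=n_\Delta+n_\Pi-1>n_\Delta$. Hence some nonzero $z\in\Wh$ is $S$-orthogonal to $\ker E$. It satisfies $E^*z=z$ and so $EE^*z=z$. By Lemma \ref{lem:bddc}, $\kappa=\|E\|_S^2$. Therefore, if $z$ denotes the discrete harmonic extension of $Eu$,
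\begin{equation}\label{eq:test}
\en z^2\le\kappa\,\en u^2\qquad\text{for all }u\in\Wt .
\end{equation}

In this proof $r$ is the distance from $X$. Suppose that the potentials of $z\in\Wh$ vanish on one of the edges $F_k$. Going around the circle of radius $r<r_0$ from that edge, we see that for almost every $r$ the values of $z$ on the circle satisfy
\[
|z|^2\lesssim r\int_{|x-X|=r}|\nabla z|^2\,ds+\sum_k\big|(z_k-z_{k+1})|_{F_k}(r)\big|^2 .
\]
We divide by $r$, integrate, and use $\tau\sigma/\eta\le C_m$. This gives
\begin{equation}\label{eq:circle}
\tau\sigma\int_\eta^{r_0}\big(z_1|_{F_1}(r)\big)^2\,\frac{dr}r\lesssim\en z^2 .
\end{equation}

(i) Let $\nu=np+1$ and $t=\nu^{-1}\log(r_0/4\eta)$. If $t$ is below a fixed constant $t_0\ge1$, then $L(\eta)\lesssim p+1$ and there is nothing to prove. Otherwise, divide $[\log(2\eta),\log(r_0/2)]$ into $\nu$ intervals of length $t$. Let $\varphi_s$ be the symmetric tent function of height one on the $s$-th interval. For $a\in\R^\nu$, set $\varphi=\sum_sa_s\varphi_s(\log r)$, and let $\phi$ be its nodal interpolant.

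On an element that meets the support of $\varphi$ we have $r\ge\eta\ge h$, and $r$ varies by at most a factor $2$. Such an element meets the annuli of at most two consecutive indices $s,s+1$, and on it
\[
|\nabla\phi|+r^{-1}|\phi-\varphi|\lesssim\frac{|a_s|+|a_{s+1}|}{t\,r}.
\]
Since $\int\varphi^2\,dr/r=t|a|^2/3$, we obtain, for $t_0$ large enough,
\begin{equation}\label{eq:tent}
|\phi|^2_{H^1(\Omega)}\lesssim\frac{|a|^2}t,\qquad\int_\eta^{r_0}\big(\phi|_{F_1}\big)^2\,\frac{dr}r\gtrsim t\,|a|^2 .
\end{equation}
Let $u^{(k)}$ have the potential and the copies held by $\Omega_k$ equal to $\phi$, and all other components zero. These functions satisfy the vertex constraints. Their only nonzero pairs of mismatches are $\pm(\phi,-\phi)$, on the edges $F_1,\dots,F_n$. Requiring $u^{(k)}\in\Wt$ for all $k$ thus imposes at most $np$ linear conditions on $a$, and we choose $a\ne0$ satisfying them.

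The local jumps of $u^{(k)}$ vanish, so $\en{u^{(k)}}^2\lesssim\tau\sigma|a|^2/t$. As $n\ge3$, the edge $F_{k+1}$ does not belong to $\Omega_k$. Hence $Eu^{(k)}$ vanishes on it, and \eqref{eq:circle} applies. Moreover $\sum_ku^{(k)}\in\Wh$, so $\sum_kEu^{(k)}=\phi$ on $\Gamma$. Combining \eqref{eq:test}, \eqref{eq:circle} and \eqref{eq:tent} yields $t\lesssim\kappa/t$. Since $t\gtrsim L(\eta)/(p+1)$, (i) follows.

(ii) Let $u$ have potential $1$ in $\Omega_1$ and $0$ elsewhere. At the endpoints of each edge, give the copies the values required by the vertex constraints. At all other nodes, give each copy the value of the potential of the subdomain that holds it. The local jumps are then supported on the end elements of the edges of $\Omega_1$, so $\en u^2\lesssim C_mh$.

For every edgewise scaling, $z_1(X)=1$ and $z_2=0$ on $F_2$. For $\rho$-scaling we also have $z_2=\sigma_1/(\sigma_1+\sigma_2)$ at the interior nodes of $F_1$. The circle argument, used inside $\Omega_2$ only, gives
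\[
|z_2|^2_{H^1(\Omega_2)}\gtrsim\int_h^{r_0/2}\frac{dr}r\gtrsim\Lambda .
\]
By \eqref{eq:test}, $\kappa\gtrsim\Lambda\ell/h$. This proves (ii) if $\ell/h\ge\Lambda/2$. Otherwise $L(\eta)\ge\Lambda-\log(\eta/h)\ge\Lambda/2$, and (i) gives $\kappa\gtrsim\Lambda^2$.

(iii) Take the same $u$, and let $\bar z_1,\bar z_2$ be the means over $F_1$. Write
\[
1=(z_1(X)-\bar z_1)+(\bar z_1-\bar z_2)+\bar z_2 .
\]
We bound the first term by Lemma \ref{lem:hardy}(iii) and the second by the jump term in \eqref{eq:dh}. The third is bounded by the trace and Poincar\'e inequalities, because $z_2=0$ on $F_2$. Hence
\[
1\lesssim\Big(\frac\Lambda{\tau\sigma}+\frac1{C_mH}\Big)\en z^2\lesssim\Big(\frac\Lambda\ell+\frac1H\Big)\kappa h .
\]

(iv) Let the only nonzero component of $u$ be the copy $u_{2,F_1}=\psi$, where $\psi$ is a combination of the hat functions of every second interior node of $F_1$, starting with the first. There are more than $p$ of them, so we can choose $\psi\ne0$ with $u\in\Wt$. Then $\en u^2=\frac12C_m\|\psi\|^2_{F_1}$ and $z_1=\delta_2^\dagger\psi$ on $F_1$. Each element of $F_1$ has an endpoint at which $\psi$ vanishes, so $|z_1|^2_{H^1(\Omega_1)}\gtrsim h^{-1}\|\psi\|^2_{F_1}$. The claim follows from \eqref{eq:test}.
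\end{proof}

\begin{remark}
Theorem \ref{thm:lower} need not conflict with the slow growth observed in \cite{huynh}. The term $\Lambda\ell/h$ dominates only once $\ell/h\gtrsim\Lambda$, and the data reported there do not determine $\ell/h$.
\end{remark}

\subsection{Nonmatching meshes in three dimensions}

We say that an averaging operator has \emph{range} $R$ if, for every $u$ whose only nonzero components lie in $W_i$, the function $Eu$ vanishes on all faces at distance greater than $RH$ from $\Omega_i$. All the operators of Section \ref{sec:scalings} have bounded range. The next result shows that no such operator satisfies a uniform bound with a bounded number of constraints per face if \eqref{eq:hyp} is omitted.

\begin{proposition}\label{prop:3d}
Let $d=3$, and let $p$ and $R$ be given. There is a decomposition with nonmatching meshes, absolute regularity constants and $\sigma_i=C_m=1$ with the following property. For each $\tau$, choose any space $\Wt$ with at most $p$ constraints per face and any averaging operator $E$ of range $R$. Then $\|E\|_S\to\infty$ as $\tau\to0$.
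\end{proposition}

\begin{proof}
Divide $\Omega=(0,n)\times(-1,1)\times(0,1)$ into $2n$ unit cubes, which are the subdomains. Choose $n$ so large that every cube is at distance greater than $RH$ from some face in the plane $\Sigma=\{x_2=0\}$. Use the Kuhn triangulations with grid spacings $1$ and $s=1/\nu$ as coarse and fine meshes. In the cubes with $x_2>0$, move each node interior to a face in $\Sigma$ by $s/10$ in the direction $x_1$. Every element still lies between two consecutive planes $x_3=ks$.

Consider a face in $\Sigma$ and a strip $ks<x_3<(k+1)s$ with $1\le k\le\nu-2$. Each mesh edge that crosses the strip inside the face has an endpoint that was moved. The moved edge therefore lies on no line of the unperturbed mesh. It follows that a function belonging to both trace spaces is affine on the intersection of the face with the strip.

Let $f(x_3)$ be continuous, piecewise linear with nodes $ks$, and supported in $[2s,1-2s]$. Such functions form a space of dimension $\nu-5$ and belong to every $V_i$. Let $u^{(i)}=f\one_i$. The requirement $u^{(i)}\in\Wt$ for all $i$ imposes at most $24np$ conditions. We fix $\nu>24np+5$. For each $\tau$ there is then an admissible $f$ with $\|f'\|_{L^2(0,1)}=1$, and $\en{u^{(i)}}^2=\tau$.

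Suppose that $\|E\|_S$ stays bounded along a sequence $\tau\to0$. The discrete harmonic extensions $z^{(i)}$ of $Eu^{(i)}$ then satisfy
\[
\sum_k|z_k^{(i)}|^2_{H^1(\Omega_k)}+\tau^{-1}\sum_F\big\|[z^{(i)}]\big\|_F^2\le C,
\]
where $[\,\cdot\,]$ is the jump of the potential. Each $z^{(i)}$ vanishes on a fixed face in $\Sigma$, so these functions are bounded. Along a subsequence they converge to continuous functions $\zeta^{(i)}$, and $f$ converges to some $f_0\ne0$. Since $\sum_iu^{(i)}\in\Wh$, we have $\sum_i\zeta^{(i)}=f_0$ on $\Sigma$.

Fix $i$ and $2\le k\le\nu-2$. On each face in $\Sigma$, the function $\zeta^{(i)}$ is affine on the two strips adjacent to the line $x_3=ks$. Across this line, $\partial_1\zeta^{(i)}$ does not jump and $\partial_3\zeta^{(i)}$ jumps by a constant. This constant is determined by the restriction of $\zeta^{(i)}$ to either non-horizontal side of the face. It is therefore the same on adjacent faces, and it is zero on one face, hence on all. Thus $f_0'$ has no jumps, which forces $f_0=0$, a contradiction.
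\end{proof}

\section{Conclusions}\label{sec:concl}

The convergence of BDDC for the cell-by-cell model is governed by the length $\ell=\tau\sigma/C_m$. With vertex constraints and $\rho$-scaling, the condition number is of order $\Lambda(\Lambda+\ell/h)$. Average constraints together with deluxe scaling reduce it to a squared logarithm of $H/\max\{h,\ell\}$, which is already a uniform bound when $\ell\gtrsim H$. The vertex-patch scaling removes the remaining logarithm for all time steps and conductivities, with a bounded number of constraints per face.

The results are theoretical, and the practical cost of the vertex-patch scaling has not been measured. For nonmatching meshes in three dimensions we have shown that some condition relating $h$ and $\ell$ is needed, but we do not claim that \eqref{eq:hyp} is the weakest one.

\end{document}
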